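\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\newcommand{\nod}{\mathrm{nod}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GW}{GW}

\begin{document}

\title{Counting Nodal Rational Curves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A linear system on a complex K3 surface contains only finitely many rational curves. The first existence result is due to Bogomolov, Mumford, Mori and Mukai \cite{MM}, and every projective K3 surface is now known to carry infinitely many rational curves \cite{BHT,LL,CGL1}. On a general primitively polarized K3 surface $(X,L)$ of genus $g$, where $L^2=2g-2$, one can also prescribe the class and control the singularities \cite{C1}.

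\begin{thm}[Chen]\label{T:CHEN}
For $g\ge3$ and $d\ge1$, there is a nodal rational curve in $|dL|$ on a general $(X,L)$ of genus $g$.
\end{thm}

Chen, Gounelas and Liedtke \cite{CGL2} extended this to $g=2$, and to sufficiently positive classes on general K3 surfaces of Picard rank two.

We ask how many such curves there are. For $d=1$ the answer is the Yau--Zaslow formula \cite{B,BL}. Define $G_p$ by
\[
\sum_{p\ge0}G_pq^p=\prod_{k\ge1}(1-q^k)^{-24}=1+24q+324q^2+3200q^3+\cdots.
\]
Then $|L|$ contains exactly $G_g$ rational curves, and all of them are nodal \cite{C2}. We will often use the classical asymptotic formula
\begin{equation}\label{E:HR}
G_p\sim 2^{-1/2}p^{-27/4}e^{4\pi\sqrt p}.
\end{equation}
For $d>1$ the Gromov--Witten invariants are known \cite{KMPS}. They include reducible and multiple curves, however, and they do not detect singularities; see the survey \cite{D}.

Let $N_d$ be the number of irreducible rational curves in $|dL|$ on a general $(X,L)$, each counted with its multiplicity as a stable map. Let $N_d^{\nod}$ be the number of nodal ones. A nodal curve has multiplicity one, so the well-known conjecture that all these curves are nodal (compare \cite{C1}) takes the following form.

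\begin{conj}\label{C:NOD}
$N_d^{\nod}=N_d$ for all $d$.
\end{conj}

Theorem \ref{T:CHEN} says that $N_d^{\nod}\ge1$. We replace this by $N_d^{\nod}\ge N_d^{1-o(1)}$, which is Conjecture \ref{C:NOD} on the logarithmic scale, in every genus.

\begin{thm}\label{T:MAIN}
For every $g\ge2$ there is a number $h_g$ such that
\[
\lim_{d\to\infty}\frac{\log N_d^{\nod}}{d}=\lim_{d\to\infty}\frac{\log N_d}{d}=h_g.
\]
It satisfies $\log(G_g-6g-18)\le h_g<4\pi\sqrt{g-1}$.
\end{thm}

By \eqref{E:HR}, $4\pi\sqrt{g-1}$ is the growth rate of the Yau--Zaslow numbers $G_{d^2(g-1)+1}$. So these numbers overcount the irreducible curves by an exponential factor. Our second theorem shows that the difference between the two rates tends to zero with the genus.

\begin{thm}\label{T:RATE}
There is an absolute constant $K$ such that, for all $g\ge2$,
\[
0<4\pi\sqrt{g-1}-h_g\le Kg^{-3/2}.
\]
\end{thm}

We do not prove Conjecture \ref{C:NOD} itself, nor that $N_d^{\nod}/N_d$ tends to $1$, and we do not determine $h_g$ exactly.

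Theorem \ref{T:MAIN} is proved in Sec.~\ref{S:MAIN} by turning rational curves with unknown singularities into nodal ones. This takes two steps. On a special K3 surface we string many curves of a fixed degree into a chain, and we smooth the chain. We then attach seven disjoint smooth rational curves to the result and deform again. If the points of attachment are chosen at random, only nodes survive. Theorem \ref{T:RATE} is proved in Sec.~\ref{S:RATE} by bounding the number of rational curves in a primitive class which break up on a surface of Picard rank two.

The deformation of isolated stable maps away from a surface of higher Picard rank comes from \cite{MM,BHT,LL,CGL1}, and auxiliary curves are used to link a chain in \cite{LL}. Improving a curve by attaching teeth is an idea from the theory of rationally connected varieties \cite{KMM,GHS}. The first order computation in Sec.~\ref{s:sing} combines Zariski's treatment of equigeneric families \cite{Z} with semiregularity \cite{R}.

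\medskip\noindent{\bf Conventions.}
\begin{enumerate}
\item The ground field is $\mathbb C$. Rational curves are reduced and irreducible, and $\wt C$ is the normalization of $C$. We put $n=g-1$.
\item The multiplicity $m(C)$ of a rational curve $C\subset S$ is the length of the space of genus zero stable maps to $S$ at the point $\wt C\to S$. The sum of the multiplicities of the rational curves of class $\beta$ is $N(S,\beta)$.
\item $\CF_g$ is the moduli space of primitively polarized K3 surfaces of genus $g$. For each $d$, both $N(X,dL)$ and the number of nodal rational curves in $|dL|$ are constant on a dense Zariski open subset of $\CF_g$. These values are $N_d$ and $N_d^{\nod}$.
\item For $0\ne\beta\in\Pic(S)$, $\Def(S,\beta)$ is the smooth $19$-dimensional germ in the Kuranishi space $\Def(S)$ along which $\beta$ deforms. We write $S_b$ for the surface over a point $b$.
\end{enumerate}

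\section{Preliminaries}

Here we collect the deformation theory that we need. The first three subsections are used in Sec.~\ref{S:MAIN}, and the fourth only in Sec.~\ref{S:RATE}.

\subsection{Deformation of trees of rational curves}

A \emph{tree} on a K3 surface $S$ is a genus zero stable map $f:\Gamma\to S$ with three properties: each component of $\Gamma$ is mapped birationally onto a curve, adjacent components have different images, and some curve occurs in the cycle $f_*\Gamma$ with multiplicity one.

A tree has no automorphisms. It is also an isolated point of the space of stable maps to $S$. Indeed, $S$ is not uniruled, so a small deformation has the same image; hence it can neither smooth a node nor move one. Let $m(f)$ be the length of this point.

A node of a genus zero stable map cuts the domain into two parts. We call the classes of their images the \emph{sides} of the node.

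\begin{lem}\label{L:TREE}
Let $f$ be a tree of class $\beta$, let $B=\Def(S,\beta)$, and let $M$ be the deformation space of the pair $(S,f)$.
\begin{enumerate}
\item $M\to B$ is finite and flat of degree $m(f)$.
\item Suppose that $b\in B$ is close to $0$ and that $\Pic(S_b)$ contains no side of a node of $f$. Then $M_b$ consists of normalizations of rational curves on $S_b$, of total multiplicity $m(f)$. Nonisomorphic trees give different curves.
\item $m(f)\ge\prod_G m(f(G))$, where $G$ runs over the components of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Genus zero stable maps to a K3 surface have expected dimension $-1$, and $\dim\Def(S)=20$. So for some $r$, $M$ is defined by $r$ equations in a manifold of dimension $19+r$. The determinant of the direct image of the structure sheaf of the universal curve deforms $\CO_S(\beta)$. Hence $M\to\Def(S)$ factors through $B$. It is finite because $f$ is isolated. Thus $M$ is a complete intersection of dimension $19$, finite over a manifold of the same dimension, and therefore flat over it.

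(2) A node which persists over $b$ has its sides in $\Pic(S_b)$. So all maps in $M_b$ have domain $\PP^1$. They are birational onto their images, since $f_*\Gamma$ is not a multiple of another cycle. The last assertion holds because the relative space of stable maps is separated.

(3) Let $A$ be the tensor product of the Artinian deformation rings of the maps $G\to S$. Over $A$, the choice of the two points to be glued at a node is governed by two equations in two variables. Their solution is isolated modulo the maximal ideal of $A$. So the ring of deformations of $f$ in $S$ which keep all the nodes is finite and free over $A$. It is a quotient of the full deformation ring of $f$ in $S$.
\end{proof}

Taking $b$ very general in (2) and applying the Yau--Zaslow formula, we obtain

\begin{cor}\label{C:YZ}
If $\beta$ is primitive and $\beta^2=2p-2>0$, then the trees of class $\beta$ have total multiplicity at most $G_p$.
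\end{cor}

\subsection{Singularities which survive a general deformation}\label{s:sing}

Let $(S,L)\in\CF_g$ and $x\in S$. A \emph{test form at $x$} is a smooth $\bar\partial$-closed $(1,1)$-form $\alpha$ on $S$ which vanishes near $x$ and satisfies $[\alpha]\cdot L=0$. By the Dolbeault lemma, every class in $H^{1,1}(S)\cap L^\perp$ is represented by a test form.

\begin{prop}\label{P:PSI}
Let $f:\Gamma\to S$ be a tree of class $dL$ such that $Z=f_*\Gamma$ is reduced and no side of a node lies in $\ZZ L$. Then either all the curves given by Lemma \ref{L:TREE}(2) are nodal for almost all $b$ close to $0$, or there are a singular point $x$ of $Z$ and a meromorphic function $\psi$ on $\wt Z$ with the following properties.
\begin{enumerate}
\item[(a)] $\psi$ has at most three poles, counted with multiplicity, and they lie over $x$.
\item[(b)] If two points of $\wt Z$ are identified in $\Gamma$ and do not lie over $x$, then $\psi$ has the same value at both.
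\item[(c)] $\psi$ is not equal to one constant on the whole of $\wt Z$.
\item[(d)] $\int_{\wt Z}\psi\,\alpha=0$ for every test form $\alpha$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi:\PP^1\to S_b$ be the normalization of a curve which is not nodal. Then there are distinct points $z_1,\dots,z_s$ with the same image $y$, where $s\le3$, and tangent vectors $\xi_i$ at $z_i$, not all zero, such that
\begin{equation}\label{E:XI}
\sum_i d\phi(\xi_i)=0.
\end{equation}
The cases $s=1,2,3$ correspond to a singular branch, two tangent branches and three branches. The data $(b,\phi,z_i,\xi_i)$ with $\phi\in M_b$ form an analytic space, which we divide into countably many manifolds. By Sard's theorem, almost every $b\in B$ is a regular value of the projections of all these manifolds. We consider only such $b$, and only those with $\Pic(S_b)=\ZZ L$.

Let $\psi_\phi$ be a rational function on $\PP^1$ with at most simple poles, located at the $z_i$, such that $\operatorname{Res}_{z_i}(\psi_\phi\omega)=\omega(\xi_i)$ for local holomorphic $1$-forms $\omega$. It is not constant. We claim that
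\begin{equation}\label{E:VANISH}
\int_{\PP^1}\psi_\phi\,\phi^*\alpha=0
\end{equation}
for every $\bar\partial$-closed $(1,1)$-form $\alpha$ on $S_b$ with $[\alpha]\cdot L=0$.

Write $\alpha=\theta\lrcorner\sigma$, where $\sigma$ is the holomorphic $2$-form of $S_b$. Then $[\theta]\in H^1(T_{S_b})$ is tangent to $B$. Since $b$ is a regular value, there is a one-parameter family of surfaces with Kodaira--Spencer class $[\theta]$ along which $\phi$, the $z_i$ and $y$ deform, with $\phi_t(z_i(t))=y(t)$. Choose a smooth lift $\chi$ of $\partial/\partial t$ along $S_b$ with $\bar\partial\chi=\theta$. Then $w=\phi^*\chi-\partial\phi_t/\partial t$ is a smooth section of $\phi^*T_{S_b}$, and
\[
\bar\partial w=\phi^*\theta,\qquad w(z_i)=\bigl(\chi(y)-\dot y\bigr)+d\phi(\dot z_i).
\]
The $(1,0)$-form $\eta=\sigma(w,d\phi(\cdot))$ satisfies $d\eta=\pm\phi^*\alpha$. By the Cauchy--Pompeiu formula, the integral in \eqref{E:VANISH} is $\pm2\pi\sqrt{-1}$ times
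\[
\sum_i\eta(\xi_i)=\sigma\Bigl(\chi(y)-\dot y,\ \sum_i d\phi(\xi_i)\Bigr).
\]
This vanishes by \eqref{E:XI}, which proves the claim. Note that \eqref{E:VANISH} still holds if we scale $\psi_\phi$ or add a constant to it.

Now suppose that the first alternative fails. We get a sequence $\phi_k:\Gamma_k\to S_{b_k}$ of such maps converging to $f$, with functions $\psi_k$. We may assume that the points $y_k$ converge to a point $x$. It is singular on $Z$, for otherwise $\phi_k$ would be an embedding over a neighborhood of $x$.

In each component of $\Gamma$ choose a closed disk avoiding the nodes and $f^{-1}(x)$, and carry these disks over to $\Gamma_k$. Normalize $\psi_k$ so that it vanishes at the center of the first disk and has maximum modulus $1$ on their union. For a component $G$, contracting the other components in the universal curve identifies $\Gamma_k$ with $G\cong\PP^1$. The $\psi_k$ then become rational functions of degree at most $3$ which are bounded on a fixed disk. So a subsequence converges to a rational function on $G$, locally uniformly away from the nodes and $f^{-1}(x)$. This defines $\psi$, and (c) holds by the normalization.

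Near a node of $\Gamma$ which is not over $x$, the curve $\Gamma_k$ is an annulus on which $\psi_k$ is holomorphic. By the maximum principle, $\psi_k$ is uniformly bounded there. Its mean values on the two boundary circles are equal. Hence $\psi$ is holomorphic on both branches at the node, and (b) holds. By Hurwitz's theorem $\psi$ takes a general value at most three times, so (a) holds.

Finally, let $\alpha$ be a test form at $x$. As the Hodge numbers are constant, there are $\bar\partial$-closed forms $\alpha_k$ on $S_{b_k}$ which converge smoothly to $\alpha$ and satisfy $[\alpha_k]\cdot L=0$. On a fixed small ball around $x$ they tend to zero, so there $\alpha_k=\bar\partial\mu_k$ with $\mu_k\to0$. Subtracting $\bar\partial(\rho\mu_k)$, where $\rho$ is a cutoff function, we may assume that all $\alpha_k$ vanish on a fixed neighborhood of $x$. Then $\psi_k$ is uniformly bounded on the support of $\phi_k^*\alpha_k$, and (d) is the limit of \eqref{E:VANISH}.
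\end{proof}

\subsection{Deformation of combs}

The next proposition makes no assumption on the singularities of the curves involved.

\begin{prop}\label{P:COMB}
Let $(S,L)\in\CF_g$ contain disjoint smooth rational curves $R_1,\dots,R_7$. Let $\mathcal A$ be a set of rational curves of class $dL-\sum R_j$, other than the $R_j$. Suppose that for all $C\in\mathcal A$ and all $j$, at least $Q$ points of $\wt C$ lie over $R_j$, where
\[
Q^4>10^4(nd^2+8)^{3/2}.
\]
Then $N_d^{\nod}\ge\sum_{C\in\mathcal A}m(C)$.
\end{prop}

\begin{proof}
Fix $C\in\mathcal A$ and put $Z=C+\sum R_j$. Let $P_j\subset\wt C$ be the preimage of $R_j$. Choose points $p_j\in P_j$ uniformly and independently, and attach $R_j$ to $\wt C$ at $p_j$. The result is a tree of class $dL$ and of multiplicity at least $m(C)$, and none of its sides lies in $\ZZ L$. By Lemma \ref{L:TREE} and Proposition \ref{P:PSI}, it suffices to show that with positive probability no pair $(x,\psi)$ satisfies (a)--(d).

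For each singular point $x$ of $Z$, fix an index $i$ such that $x\notin R_j$ for all $j\ne i$. If $(x,\psi)$ satisfies (a)--(d), then $\psi$ equals the constant $\psi(p_j)$ on $R_j$ for $j\ne i$.

We first show that $\psi$ is not constant on $\wt C$. If it were, we could subtract a constant and assume that $\psi$ vanishes outside $R_i$. Apply (d) to $\bar\partial(\rho\mu)$, where $\mu$ is a holomorphic $1$-form near $x$ and $\rho$ is a cutoff function. We find that $\psi\mu|_{R_i}$ has no residue, for any $\mu$. Since $R_i$ is smooth, $\psi$ has no pole on it. By (c) it is then a nonzero constant on $R_i$, and by (d) the class of $R_i$ is proportional to $L$. This is absurd.

The classes $L,R_1,\dots,R_7$ are linearly independent. For $j\ne i$, fix a test form $\alpha_j$ at $x$ with $[\alpha_j]\cdot R_k=\delta_{jk}$ for all $k$. Then (d) gives six equations
\begin{equation}\label{E:SIX}
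\psi(p_j)+\int_{\wt C\sqcup R_i}\psi\,\alpha_j=0\qquad(j\ne i).
\end{equation}
Let $E$ be an effective divisor of degree $3$ on $\wt Z$ lying over $x$. Let $V_E$ be the space of meromorphic functions on $\wt C\sqcup R_i$ with poles bounded by $E$, modulo locally constant functions. It has dimension $3$. Since $[\alpha_j]\cdot C=-1$ and $[\alpha_j]\cdot R_i=0$, the left side of \eqref{E:SIX} is a linear form on $V_E$. It depends on the random choice only through $p_j$. An element of $V_E$ which is not constant on $\wt C$ satisfies the $j$-th equation for at most three values of $p_j$.

Impose the six equations one after another. As long as the space of solutions contains an element which is not constant on $\wt C$, the next equation leaves this space unchanged with conditional probability at most $3/Q$. If such an element survives to the end, the dimension has dropped at most twice, so at least four equations left the space unchanged. For given $(x,E)$, the probability of this is at most $\binom64(3/Q)^4=1215/Q^4$.

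It remains to count the pairs $(x,E)$. If $Z$ has $r_x$ branches at $x$, there are at most $r_x^3$ choices of $E$, and the $\delta$-invariant of $x$ is at least $r_x^2/4$. The total $\delta$-invariant of $Z$ is $p_a(Z)+7=nd^2+8$. So there are at most $8(nd^2+8)^{3/2}$ pairs. As $8\cdot1215<10^4$, the total probability is less than $1$.
\end{proof}

\subsection{The thickness of the nodes of a limit}

Let $\CS\to\Delta$ be a family of K3 surfaces over a disk with coordinate $t$ and central fiber $S$. After a base change $t=u^k$, let $f:\CC\to\CS$ be a family of genus zero stable maps with smooth general fiber and central fiber $\Gamma$. At a node $e$ of $\Gamma$, the surface $\CC$ has an equation $zw=u^{k_e}$. We call $\varepsilon_e=k_e/k$ the \emph{thickness} of $e$. It is not affected by further base change. Let $\gamma_e$ and $\tau_e$ be the sides of $e$.

\begin{lem}\label{L:THICK}
Suppose that every effective divisor on $S$ is nef, that the class of $f_*\Gamma$ is primitive, and that $\Gamma$ is reducible. Then
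\[
\sum_e\varepsilon_e\,(\gamma_e\cdot\tau_e)\ge1.
\]
\end{lem}

\begin{proof}
Lift a nowhere vanishing relative $2$-form locally to a holomorphic $2$-form on $\CS$. Two lifts differ by a multiple of $dt=ku^{k-1}du$. So their pullbacks glue to a global section of $\omega_\CC/u^{k-1}\omega_\CC$. This section is zero, because $H^0(\omega_\Gamma)=0$.

Let $G$ be a component of $\Gamma$ which is not contracted. Near a general point of $f(G)$, take coordinates $(z,y,t)$ on $\CS$ such that $f(G)$ is $y=t=0$. Then $(z,u)$ are coordinates on $\CC$, and the vanishing above says that $u^{k-1}$ divides $\partial(f^*y)/\partial u$. Hence
\begin{equation}\label{E:LIP}
\ord_G(f^*y)\ge k.
\end{equation}

By stability, at least two components are not contracted. As the class is primitive, they do not all have the same image. So there are a point $x\in S$ and a connected component $F$ of $f^{-1}(x)$ which meets two noncontracted components $G_1,G_2$ with different images. Let $y$ be a function on $\CS$ near $x$ which restricts to a reduced equation of $C=f(G_1)$ on $S$. Put $\varphi=f^*(y+ct)$, with $c\in\mathbb C$ general. For each component $G$ meeting $F$, let
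\[
o(G)=\ord_G\varphi,\qquad\varphi_G=\bigl(u^{-o(G)}\varphi\bigr)\big|_G.
\]
The function $\varphi_G$ has poles only at nodes. If $G$ and $G'$ meet at a node $e\in F$, then
\begin{equation}\label{E:SLOPE}
\frac{o(G')-o(G)}{k_e}\le\ord_e\varphi_G.
\end{equation}
To see this, expand $\varphi=\sum_{i\in\ZZ}c_i(u)z^i$ at $e$, where $z$ is the coordinate on $G$. Then $o(G)=\min\ord c_i$ and $o(G')=\min(\ord c_i+ik_e)$, and we take $i=\ord_e\varphi_G$.

For $G\ne G_1$ meeting $F$, let $s(G)$ be the left side of \eqref{E:SLOPE} for the node $e$ of $G$ leading towards $G_1$. There are three cases.
\begin{enumerate}
\item If $f(G)=C$, then $s(G)\le0$. Indeed, by \eqref{E:LIP} and the generality of $c$, we have $o(G)=k$ and $\varphi_G$ does not vanish at $e$.
\item If $f(G)$ is another curve, then $o(G)=0$ and $s(G)\le C\cdot f_*G$.
\item If $G$ is contracted, the orders of $\varphi_G$ at the nodes of $G$ have sum at most $0$. By \eqref{E:SLOPE}, $s(G)\le\sum s(G'')$, where $G''$ runs over the neighbors of $G$ further from $G_1$.
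\end{enumerate}
Let $\tau_e$ be the side containing $G$. By induction and nefness, $s(G)\le C\cdot\tau_e\le\gamma_e\cdot\tau_e$. Adding along the path from $G_2$ to $G_1$ gives $k=o(G_1)-o(G_2)\le\sum_e k_e(\gamma_e\cdot\tau_e)$.
\end{proof}

\section{Nodal Rational Curves on a General K3 Surface}\label{S:MAIN}

\subsection{Specialization of K3 surfaces}

We need a surface of high Picard rank on which the rational curves of a given degree behave as they do on a general surface.

\begin{lem}\label{L:SURFACE}
Every nonempty Zariski open set $U\subset\CF_g$ contains a surface $(S,L)$ with smooth rational curves $R_j,R_j'$ $(0\le j\le7)$ such that
\begin{enumerate}
\item $R_0,\dots,R_7$ are disjoint, and $L,R_0,\dots,R_7$ is a basis of $\Pic(S)$;
\item $R_j+R_j'\sim b_jL$ for some integers $b_j\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le j\le8$, let $\Lambda_j$ be the lattice with basis $L,R_0,\dots,R_{j-1}$ and
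\[
L^2=2n,\qquad L\cdot R_i=nb_i,\qquad R_i\cdot R_k=-2\delta_{ik}.
\]
It is even, of signature $(1,j)$ and of rank at most $10$. Hence it has a primitive embedding in the K3 lattice, unique up to isometry \cite[Cor.~2.9]{Mo}. In particular an embedding of $\Lambda_j$ extends to $\Lambda_{j+1}$. In a fixed component of the period domain, the periods orthogonal to $\Lambda_j$ give an irreducible subvariety $Y_j$ of dimension $19-j$ in the moduli space of quasi-polarized K3 surfaces. Its very general point has Picard lattice $\Lambda_j$.

Suppose that $Y_j$ meets $U$. Different values of $b_j>0$ give lattices $\Lambda_{j+1}$ of different discriminants, hence different divisors $Y_{j+1}\subset Y_j$. All but finitely many of these meet $U$. By induction we find $b_0,\dots,b_7\ge3$ and $(S,L)\in U$ with $\Pic(S)=\Lambda_8$.

Consider an irreducible curve of class $xL+\sum y_jR_j$, and put $x'=x+\sum b_jy_j$. Its degree is $n(x+x')>0$ and its square is $2nxx'-2\sum y_j^2\ge-2$. It follows that $x\ge0$, and that $x=0$ only if the class is one of the $R_j$. Each $R_j$ is effective by Riemann--Roch. So it is irreducible, hence a smooth rational curve. The same holds for $R_j'=b_jL-R_j$, because $L,R_0',\dots,R_7'$ is a basis with the same intersection matrix.
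\end{proof}

Fix $a\ge2$. We apply the lemma to an open set on which all members of $|L|$ are integral and the counts in degrees $1$ and $a$ take their general values. On the resulting surface $S$, let $\CT$ be the set of the $G_g$ rational curves in $|L|$.

\subsection{The chains we will smooth}

A \emph{chain} is a tree on $S$ whose dual graph is a path, which starts with $R_0$ and does not use $R_0$ again.

\begin{lem}\label{L:CHAIN}
Any chain can be prolonged in each of the following ways:
\begin{enumerate}
\item by any curve of $\CT$, with at most $6g+18$ exceptions;
\item by any rational curve $C'$ other than $R_0$ and the last curve of the chain, either directly or after one curve of $\CT$;
\item by one curve of $\CT$ followed by $R_0'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the last curve, and let $p\in\wt C$ be the node on it. If there is no node, let $p$ be any point.

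(1) We can attach $T\in\CT$ unless $T=C$ or $p$ is the only point of $\wt C$ over $T$. The sections of $L$ whose pullback to $\wt C$ vanishes at $p$ to order at least $C\cdot L$ form a space of dimension at most $2$. So the exceptions lie in a pencil. We resolve its base points by at most $2g-2$ blow-ups and get a fibration of genus $g'$, with $1\le g'\le g$. The Euler number of a fiber is at least $2-2g'$, with strict inequality if the fiber contains a rational curve \cite[III.11.4--5]{BHPV}. So the pencil has at most $(24+2g-2)-2(2-2g')\le6g+18$ rational members.

(2) By (1) there is a point $q\ne p$ of $\wt C$ whose image $x$ lies on some $T\in\CT$ with $T\ne C$. If $x\in C'$, attach $C'$ at $q$. Otherwise attach $T$ at $q$. It meets $C'$, necessarily away from $x$, and we attach $C'$ there.

(3) Put $k=L\cdot R_0'=nb_0>g$. The restriction $H^0(L)\to H^0(\CO_{\PP^1}(k))$ to $R_0'$ is injective, and its image has dimension $g+1$. The $k$-th powers of $g+2$ pairwise nonproportional linear forms are independent. So at most $g+1$ members of $|L|$ meet $R_0'$ in a single point. Since $G_g\ge\binom{g+23}{g}>7g+19$, we can attach a curve of $\CT$ which meets $R_0'$ in two points. At least one of them is free for attaching $R_0'$.
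\end{proof}

Call a chain \emph{complete of degree $d$} if it ends with $R_0'$, its other components after $R_0$ are $R_1',\dots,R_7'$ (once each) and curves with class in $\ZZ L$, and its class is
\[
\beta_d=dL-R_1-\dots-R_7.
\]

Let $d$ be large, and put
\[
l=\left\lfloor\frac{d-b_0-\dots-b_7-8}{a+3}\right\rfloor.
\]
Fix $T_0\in\CT$. Given any rational curves $C_1,\dots,C_l\in|aL|$, we use Lemma \ref{L:CHAIN}(2) to join
\[
R_0,\ R_1',\ \dots,\ R_7',\ C_1,\ T_0,\ C_2,\ T_0,\ \dots,\ C_l,\ T_0
\]
into a chain. This uses at most $3l+7$ curves of $\CT$. By (1) and (3) we can prolong it to a complete chain of degree exactly $d$. The sequence $(C_i)$ can be read off from the chain. So by Lemma \ref{L:TREE}(3), the chains obtained in this way have total multiplicity at least $(N_a)^l$.

\subsection{Proof of Theorem \ref{T:MAIN}}

\begin{claim}\label{CL:NOD}
Fix $\epsilon>0$. For large $d$, the complete chains of degree $d$ with at least $\epsilon d$ components have total multiplicity at most $N_d^{\nod}$.
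\end{claim}

\begin{proof}
Deform $S$ slightly to a surface $S'$ whose Picard group has basis $L,R_1,\dots,R_7$. Then $L$ stays ample, and $R_1,\dots,R_7$ deform to disjoint smooth rational curves. In each side of a node of a complete chain, $R_0$ has coefficient $\pm1$. By Lemma \ref{L:TREE}(2), our chains deform to a set $\mathcal A$ of rational curves of class $\beta_d$ on $S'$, with the same total multiplicity.

Let $1\le j\le7$. No component of a complete chain maps onto $R_j$, and all but nine of them map onto ample curves. So at least $(\epsilon d-9)/2$ points of its domain lie over $R_j$. These points are isolated zeros of a local equation of $R_j$, so they persist under the deformation. For large $d$, Proposition \ref{P:COMB} applies to $\mathcal A$ with $Q=(\epsilon d-9)/2$.
\end{proof}

Put $H=4\pi\sqrt n$. For large $d$, the class $\beta_d$ is primitive and $0<\beta_d^2\le2nd^2$. By Corollary \ref{C:YZ} and \eqref{E:HR},
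\begin{equation}\label{E:UPPER}
\sum_{f\text{ a tree of class }\beta_d}m(f)\le e^{Hd}.
\end{equation}
Applying Claim \ref{CL:NOD} and \eqref{E:UPPER} to the chains constructed above, we get $(N_a)^l\le N_d^{\nod}$ and $(N_a)^l\le e^{Hd}$ for large $d$. Define
\begin{equation}\label{E:SUP}
h_g=\sup_{a\ge2}\frac{\log N_a}{a+3}.
\end{equation}
Since $l/d\to1/(a+3)$ and $a$ was arbitrary, we have $h_g\le H$ and
\[
h_g\le\liminf_{d\to\infty}\frac{\log N_d^{\nod}}d\le\limsup_{d\to\infty}\frac{\log N_d}d\le h_g.
\]
So both limits exist and equal $h_g$.

For the lower bound, join only $R_0,R_1',\dots,R_7'$, and complete the chain by Lemma \ref{L:CHAIN}(1) and (3). There are $d-O(1)$ steps with at least $G_g-6g-18$ choices each. Claim \ref{CL:NOD} gives $h_g\ge\log(G_g-6g-18)$.

It remains to show that $h_g<H$. Choose a minimal linearly dependent subset $\{T_1,\dots,T_k\}$ of $\CT$, with equations satisfying $s_1+\dots+s_k=0$. Here $3\le k\le g+2$. Let $C\in|aL|$ be a nodal rational curve, and let $\Sigma\subset\wt C$ be the preimage of $\bigcup T_i$. As $a\ge2$, no proper subsum of the $s_i$ vanishes on $C$. For such a vanishing sum of $\Sigma$-units on $\PP^1$, the theorem of Brownawell and Masser \cite{BM} gives
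\[
\deg\bigl((s_1/s_2)|_{\wt C}\bigr)\le\binom{k-1}2\,\#\Sigma.
\]
Through each base point of the pencil $\langle s_1,s_2\rangle$ there pass at most two branches of $C$, and they are smooth. So the fixed part of the pencil on $\wt C$ has degree at most $2L^2$, and the left side is at least $(a-2)L^2$. Since $L^2/\binom{g+1}2\ge4/(3g)$, we get $\#\Sigma-2\ge a/g$ when $a$ is large.

Now take the $(N_a^{\nod})^l$ chains constructed from nodal curves $C_i$. On each of them we can mark $r=\lceil la/g\rceil$ smooth points at which one of the $T_i$ can be attached. Attaching curves at $j$ of the marked points gives pairwise nonisomorphic trees of class $\beta_{d+j}$. By \eqref{E:UPPER},
\[
(N_a^{\nod})^l\binom rj e^{-Hj}\le e^{Hd}.
\]
Summing over $j$ gives $(N_a^{\nod})^l(1+e^{-H})^r\le(r+1)e^{Hd}$. We let $d\to\infty$ and then $a\to\infty$, and obtain
\[
h_g+\frac1g\log(1+e^{-H})\le H.
\]
This proves Theorem \ref{T:MAIN}.

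\section{Degeneration to K3 Surfaces of Picard Rank Two}\label{S:RATE}

By \eqref{E:SUP}, Theorem \ref{T:RATE} will follow from a good lower bound for a single $N_a$. We obtain one from the Yau--Zaslow formula for primitive classes which are almost proportional to $L$.

\subsection{The number of curves which break}

For an effective class $\tau$, let $\GW(\tau)$ be its reduced genus zero Gromov--Witten invariant. By \cite{KMPS}, if $\tau^2\ge0$ then
\begin{equation}\label{E:KMPS}
\GW(\tau)=\sum_{k\mid\tau}k^{-3}G_{(\tau/k)^2/2+1}\le2G_{\tau^2/2+1}.
\end{equation}

\begin{prop}\label{P:BREAK}
Let $S$ be a K3 surface of Picard rank two without $(-2)$-curves, and let $\beta$ be a primitive ample class with $\beta^2=2p-2$. Let $\lambda:\Pic(S)\to\ZZ$ be a nonzero linear form with $\lambda(\beta)=0$. Then
\[
G_p-N(S,\beta)\le\max\frac{\gamma\cdot\tau}{\lambda(\tau)^2}\cdot\sum\lambda(\tau)^2(\gamma\cdot\tau)\GW(\gamma)\GW(\tau).
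\]
The maximum and the sum are over the unordered decompositions $\beta=\gamma+\tau$ into nonzero effective classes.
\end{prop}

\begin{proof}
In a chart of $\CF_p$, take a general algebraic curve through $(S,\beta)$, and a small disk $\Delta$ on it. We may assume that $\Delta$ is transverse to the locus where all of $\Pic(S)$ deforms. We may also assume that for $t\ne0$ all members of $|\beta|$ on $S_t$ are integral, and that there are $G_p$ rational ones, all nodal. Let $\CS\to\Delta$ be the family, and let $\overline M$ be the space of genus zero stable maps of class $\beta$ to its fibers. Its reduced virtual class \cite{MP} has dimension one, and
\[
[\overline M]^{\mathrm{red}}=[W]+V.
\]
Here $W$ is the closure of the part over $t\ne0$, which is \'etale of degree $G_p$, and $V$ is a rational $1$-cycle on the central fiber.

Let $\delta_{\gamma,\tau}$ be the boundary divisor whose local equation is the product of the smoothing parameters of the nodes with sides $\gamma,\tau$. It is supported over $t=0$. We use two known facts about these divisors.

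The first is the splitting formula for reduced classes at a transverse Noether--Lefschetz point, as used for the split terms of the WDVV relation in \cite{PY}:
\begin{equation}\label{E:SPLIT}
\delta_{\gamma,\tau}\cdot[\overline M]^{\mathrm{red}}=(\gamma\cdot\tau)\GW(\gamma)\GW(\tau).
\end{equation}
We recall the reason. Extend $\Delta$ to a surface in $\Def(S)$ transverse to the locus where $\Pic(S)$ deforms. On it, each class $\gamma$ stays algebraic along a smooth curve $\Delta_\gamma$. The ordinary virtual class of the fourfold over this surface, in class $\gamma$, is the reduced class of the family over $\Delta_\gamma$. With one marked point, it pushes forward to a divisor on that family, whose restriction to $S$ is $\GW(\gamma)\gamma$. The families over $\Delta_\gamma$ and $\Delta_\tau$ meet transversely along $S$. So \eqref{E:SPLIT} is the ordinary splitting axiom on the fourfold.

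The second fact concerns a family of genus zero stable maps $f:\CC\to S$ over a complete curve. If $A\in\Pic(S)\otimes\mathbb Q$ and $A\cdot\beta=0$, then \cite{dJS}
\[
(f^*A)^2=-\sum(A\cdot\tau)^2\deg\delta_{\gamma,\tau}.
\]
The left side is zero, because $f(\CC)$ is a curve. Taking for $A$ the class dual to $\lambda$, we see that $\delta=\sum\lambda(\tau)^2\delta_{\gamma,\tau}$ satisfies $\delta\cdot V=0$.

Hence the sum in the proposition equals $\delta\cdot W$. This is the sum, over the $G_p$ rational curves on a nearby fiber, of the number $\sum_e\varepsilon_e\lambda(\tau_e)^2$ attached to the stable limit of the curve. By Lemma \ref{L:TREE}(1), exactly $N(S,\beta)$ of the curves have an irreducible limit. By Lemma \ref{L:THICK}, each of the others contributes at least the reciprocal of $\max(\gamma\cdot\tau)/\lambda(\tau)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:RATE}}

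By Theorem \ref{T:MAIN} we may assume that $n=g-1$ is large. Below, $K$ denotes various absolute constants. Let $S$ be a K3 surface with
\[
\Pic(S)=\ZZ L\oplus\ZZ v,\qquad L^2=2n,\qquad L\cdot v=0,\qquad v^2=-2n.
\]
It has no $(-2)$-classes. We may take $L$ ample, and then the effective classes are the $bL+yv$ with $b\ge|y|$. Put
\[
D=n^2,\qquad\beta=DL+v,\qquad p=n(D^2-1)+1,\qquad\lambda(bL+yv)=b-Dy.
\]

For a nonzero effective class $\tau=bL+yv$ we have
\begin{equation}\label{E:GW}
\GW(\tau)\le K(nb^2)^{-27/4}\exp\bigl(4\pi\sqrt n\,b-\sqrt n\,y^2/b\bigr).
\end{equation}
This follows from \eqref{E:HR}, \eqref{E:KMPS} and $\sqrt{b^2-y^2}\le b-y^2/(2b)$. For $|y|\le b/2$ it is immediate. For $|y|>b/2$, the spare factor $\exp(-(2\pi-1)\sqrt n\,y^2/b)$ is at most $K(nb^2)^{-27/4}$. Also, by \eqref{E:HR},
\begin{equation}\label{E:GP}
G_p\ge K^{-1}(nD^2)^{-27/4}e^{4\pi\sqrt n\,D}.
\end{equation}

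Label each decomposition $\beta=\gamma+\tau$ so that $\tau=bL+yv$ has $b\le D/2$. Then
\[
\gamma\cdot\tau\le\beta\cdot\tau\le4nDb,\qquad|\lambda(\tau)|\ge b.
\]
So the maximum in Proposition \ref{P:BREAK} is at most $4nD$. By \eqref{E:GW} and \eqref{E:GP},
\[
\GW(\gamma)\GW(\tau)\le KG_p\,n^{-27/4}b^{-27/2}e^{-\sqrt n\,y^2/b}.
\]
Therefore
\[
1-\frac{N(S,\beta)}{G_p}\le K(nD)^2n^{-27/4}\sum_{1\le b\le D/2}\ \sum_{y\in\ZZ}(b-Dy)^2b^{-25/2}e^{-\sqrt n\,y^2/b}.
\]
The terms with $y=0$ have bounded sum. For $y\ne0$ we use $|b-Dy|\le2D|y|$ and $e^{-z}\le8!\,z^{-8}$. These bound the term by
\[
KD^2n^{-4}b^{-9/2}y^{-14}=Kb^{-9/2}y^{-14}.
\]
So the double sum is bounded, and the right side is at most $Kn^{-3/4}$. Thus $N(S,DL+v)\ge G_p/2$ for large $n$. By symmetry, $N(S,DL-v)\ge G_p/2$ as well.

Glue a rational curve of class $DL+v$ to one of class $DL-v$ at a point where they meet. We get a tree of class $2DL$ whose sides do not lie in $\ZZ L$. Deforming $(S,L)$ to a very general surface, we find by Lemma \ref{L:TREE} that $N_{2D}\ge G_p^2/4$. Finally, \eqref{E:SUP} and \eqref{E:GP} give
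\[
h_g\ge\frac{8\pi\sqrt n\,D-K\log n}{2D+3}\ge4\pi\sqrt n-Kn^{-3/2}.
\]
This proves Theorem \ref{T:RATE}.

\end{document}
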